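\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}

\title[Pointwise factorization of holomorphic functions]
{Pointwise factorization of holomorphic functions: non-radial weights and products of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 31A05, 46E30.}
\keywords{Strong factorization, Bergman spaces, non-radial weights, subharmonic majorants,
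Whitney averages, discrepancy.}

\begin{document}

\begin{abstract}
We show that every holomorphic function $f$ in the unit disc is a product of $n$ holomorphic
functions, each bounded pointwise by an absolute constant times the $n$-th root of a Whitney average of $|f|$.
No growth condition is imposed on $f$. It follows that Horowitz's factorization theorem holds for all
weights with a local Muckenhoupt condition. This removes the hypothesis on density of polynomials
from the non-radial theorems of Pel\'aez-R\"atty\"a and Korhonen-R\"atty\"a.
We also factorize under prescribed subharmonic majorants.
This solves the regularization problem of Le\'snik-Maligranda-Mleczko, whether a holomorphic
function in a product of lattices has holomorphic factors, for all lattices over the disc having a power
on which a positive Bergman operator is bounded.
\end{abstract}

\maketitle

\section*{0. Notation and plan of the article}
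We work in the unit disc $\bD$ or in the upper half-plane $\bH$, with area measure $dA$.
In $\bH$ we always write $y=\operatorname{Im}z$ and $\eta=\operatorname{Im}w$.
The pseudohyperbolic distance, the invariant measure and the invariant Laplacian are
$$\varrho(z,w)=\Big|\frac{z-w}{1-\bar wz}\Big|,\quad d\lambda=\frac{4\,dA}{(1-|z|^2)^2},\quad
\wt\Delta=\frac{(1-|z|^2)^2}{4}\Delta\quad\text{in }\bD,$$
$$\varrho(z,w)=\Big|\frac{z-w}{z-\bar w}\Big|,\quad d\lambda=\frac{dA}{y^2},\quad
\wt\Delta=y^2\Delta\quad\text{in }\bH.$$
We put $D(z,r)=\{w\mid\varrho(z,w)<r\}$. The Green function $G=\log(1/\varrho)$ satisfies
$\Delta G(\cdot,w)=-2\pi\delta_w$. The mean of $g$ over a set $E$, with respect to $dA$, is
$\langle g\rangle_E$.

Laplacians are taken in the sense of distributions. Subharmonic functions are not identically $-\infty$,
and a distribution with non-negative Laplacian is identified with its subharmonic representative.
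We write $a\lesssim b$ for $a\leq Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.
In Sections \ref{sec:zeros} and \ref{sec:split} these constants are absolute.
Elsewhere they may depend on the spaces involved.

The material is arranged in six sections.

\begin{itemize}
\item Section \ref{sec:defn}. We define the geometric Whitney average and two regularity properties of
lattices, and we construct subharmonic majorants.

\item Section \ref{sec:fac}. We state the two pointwise theorems (Theorem \ref{thm:roots} and
Theorem \ref{thm:majorants}) and reduce them to two propositions.
We show that neither hypothesis of the second theorem can be dropped.

\item Section \ref{sec:berg} and Section \ref{sec:lat}. We obtain Horowitz's factorization for non-radial
weights (Corollary \ref{cor:horowitz}) and the holomorphic factorization in products of lattices
(Theorem \ref{thm:lattices}). Each of these sections closes with a comparison to earlier work.

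\item Section \ref{sec:zeros} and Section \ref{sec:split}. We prove the two propositions.
The first distributes zeros by a discrepancy argument. The second splits a subharmonic function by
means of a linear elliptic equation.
\end{itemize}

\section{Whitney averages and regular lattices}\label{sec:defn}
Fix a smooth function $\chi\geq0$ on $[0,1]$, vanishing on $[1/4,1]$, such that
$$\cS g(z):=\int\chi\big(\varrho(z,w)^2\big)g(w)\,d\lambda(w)$$
satisfies $\cS1=1$. The operator $\cS$ is conformally invariant, and $s\leq\cS s$ for subharmonic $s$.
The \textit{geometric Whitney average} of $f$ is $\cG f:=\exp\cS(\log|f|)$. For holomorphic $f$,
\begin{equation}\label{eqn:G}
|f(z)|\leq\cG f(z)\leq\sup_{D(z,1/2)}|f|.
\end{equation}
In $\bD$ we have $\wt\Delta\log(1-|z|^2)=-1$. So if $\varphi$ is continuous and
$\wt\Delta\varphi\leq L$ with $L>0$, then $\varphi+L\log(1-|z|^2)$ is superharmonic.
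Averaging about the origin and using invariance, we get
\begin{equation}\label{eqn:Sphi}
\cS\varphi\leq\varphi+L.
\end{equation}

By a \textit{lattice} we mean a quasi-Banach space $X$ of measurable functions on $(\bD,dA)$ in which
$|g|\leq|h|$ and $h\in X$ imply $g\in X$ and $\|g\|_X\leq\|h\|_X$.
Its holomorphic elements form the space $X_A$. For $\theta>0$, the lattice $X^\theta$ is given by
$\|g\|_{X^\theta}=\||g|^{1/\theta}\|_X^\theta$.

If $E_1,\dots,E_n$ are quasi-normed spaces of functions, then $E_1\cdots E_n$ is the set of
single products $g=g_1\cdots g_n$ with $g_i\in E_i$. It carries the functional
$\inf\prod\|g_i\|_{E_i}$, the infimum being over all such representations.
An identity $E=E_1\cdots E_n$ always includes the equivalence of this functional with $\|\cdot\|_E$.

\begin{defn}\label{defn:regular}
A lattice $X$ is \textit{locally regular} if $\|\cG f\|_X\lesssim\|f\|_X$ for $f\in X_A$.
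It is \textit{regular} if, for some $r>0$ and $\gamma>-1$, the positive Bergman operator
$$P_\gamma^+h(z):=\int_{\bD}\frac{(1-|w|^2)^\gamma}{|1-\bar wz|^{2+\gamma}}\,h(w)\,dA(w)$$
is bounded on $X^r$.
\end{defn}

For a weight $\omega$, positive almost everywhere, let $L^p_\omega=L^p(\bD,\omega\,dA)$ and
$A^p_\omega=(L^p_\omega)_A$. Luecking's class $C_\infty$ (see \cite{L1,KR}) consists of the weights such that
\begin{equation}\label{eqn:Cinf}
\sup_{z\in\bD}\,\langle\omega\rangle_{D(z,4/5)}\,
\langle\omega^{-1/(q-1)}\rangle_{D(z,4/5)}^{q-1}<\infty
\end{equation}
for some $q>1$. The value of the radius is immaterial. We do not require $\omega\in L^1(\bD)$.

\begin{lem}\label{lem:local}
If $\omega\in C_\infty$, there is a constant $C_\omega$ such that, for all $0<p<\infty$ and all holomorphic $f$,
$$\int_\bD(\cG f)^p\omega\,dA\leq C_\omega\int_\bD|f|^p\omega\,dA.$$
\end{lem}

\begin{proof}
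The inequalities of Jensen and H\"older give
$$(\cG f)^p\leq\big(\cS(|f|^{p/q})\big)^q\leq\cS(|f|^p\omega)\,\big(\cS(\omega^{-1/(q-1)})\big)^{q-1}.$$
Integrate against $\omega(z)dA(z)$ and apply Fubini's theorem to the first factor.
If $z\in D(w,1/2)$, then $D(z,1/2)\subset D(w,4/5)$, and these discs have comparable areas.
So the coefficient of $|f(w)|^p\omega(w)dA(w)$ is bounded by a multiple of the supremum in \eqref{eqn:Cinf}.
\end{proof}

The next lemma uses the iteration of Rubio de Francia \cite{RdF}.

\begin{lem}\label{lem:majorant}
Let $X$ be regular. For every non-zero $g\in X$ there is a smooth function $\varphi$ on $\bD$ such that
$$\cS(\log|g|)\leq\varphi,\qquad\|e^\varphi\|_X\lesssim\|g\|_X,\qquad\wt\Delta\varphi\simeq1,$$
with constants depending only on $X$.
\end{lem}

\begin{proof}
Take $r,\gamma$ from Definition \ref{defn:regular} and put $h=|g|^r$. Let $B$ be twice the product of the norm
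of $P^+_\gamma$ on $X^r$ and the constant in the quasi-triangle inequality of $X^r$. Then
$W=\sum_{k\geq0}B^{-k}(P^+_\gamma)^{k+1}h$ satisfies
$$\|W\|_{X^r}\lesssim\|h\|_{X^r},\qquad P^+_\gamma h\leq W,\qquad P^+_\gamma W\leq BW.$$
As $W$ is the image of a non-negative function under $P^+_\gamma$, we have $W(z)\simeq W(z')$ when
$\varrho(z,z')\leq1/2$.

Fix $z=|z|\zeta$ with $|\zeta|=1$ and $2^{-m-1}<1-|z|\leq2^{-m}$. Put $z_k=(1-2^{-k})\zeta$ and
$\Sigma_l=\sum_{k=0}^lW(z_k)$. The discs $D(z_k,1/10)$ are disjoint. Integration over them gives
$P^+_\gamma W(z_l)\gtrsim\Sigma_l$. Hence $W(z_l)\geq a\Sigma_l$ for some $a=a(X)\in(0,1)$, and so
$\Sigma_l\geq(1+a)\Sigma_{l-1}$. Define $\epsilon\in(0,1/2)$ by $4^\epsilon=1+a$. Then
$W(z_k)\leq a^{-1}4^{-\epsilon(m-k)}W(z_m)$ for $k\leq m$, whence
\begin{equation}\label{eqn:chain}
\sum_{k=0}^m2^{\epsilon(m-k)}P^+_\gamma h(z_k)\lesssim W(z).
\end{equation}

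Let $N=2+\gamma-\epsilon>0$ and
$$W_1(z)=(1-|z|^2)^{-\epsilon}\int_\bD\frac{(1-|w|^2)^\gamma}{|1-\bar wz|^{N}}\,h(w)\,dA(w).$$
For each $w$ there is $k\in\{0,\dots,m\}$ with $|1-\bar wz|\simeq2^{-k}$, and then
$|1-\bar wz_k|\lesssim2^{-k}$. Thus \eqref{eqn:chain} gives $W_1\lesssim W$.
Restricting the integral to $D(z,1/2)$ gives $\cS h\leq CW_1$.

The functions $z\mapsto-N\log|1-\bar wz|$ are harmonic, with gradients bounded by $2N/(1-|z|^2)$.
The Laplacian of the logarithm of the integral in $W_1$ is the variance of these gradients with respect to a
probability measure in $w$. Therefore $\epsilon\leq\wt\Delta\log W_1\leq\epsilon+N^2$.
By Jensen's inequality, $\varphi=r^{-1}\log(CW_1)$ has all the required properties.
\end{proof}

\section{Pointwise factorization}\label{sec:fac}
A function with a simple zero has no holomorphic roots. Our first theorem says that, at the level of
Whitney averages, this obstruction costs only an absolute constant.

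\begin{thm}\label{thm:roots}
There is an absolute constant $C_0$ with the following property. Let $f\not\equiv0$ be holomorphic in $\bD$,
and let $\theta_1,\dots,\theta_n>0$ have sum $1$. Then $f=f_1\cdots f_n$, where the $f_i$ are holomorphic and
$$C_0^{-1}(\cG f)^{\theta_i}\leq\cG f_i\leq C_0(\cG f)^{\theta_i}\quad\text{on }\bD.$$
In particular $|f_i(z)|\leq C_0\sup_{D(z,1/2)}|f|^{\theta_i}$ for every $z\in\bD$.
\end{thm}

In the second theorem, the bounds for the factors need not be powers of one function.

\begin{thm}\label{thm:majorants}
Let $L>0$ and $0<\delta\leq1/n$. Let $\varphi_1,\dots,\varphi_n$ be subharmonic in $\bD$, with sum $\varphi$,
and assume
$$H_1)\ \ \wt\Delta\varphi\leq L,\qquad\qquad
H_2)\ \ \wt\Delta\varphi_i\geq\delta\,\wt\Delta\varphi\quad(1\leq i\leq n).$$
Then every holomorphic $f$ with $|f|\leq e^\varphi$ is a product $f_1\cdots f_n$ of holomorphic functions with
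$$|f_i|\leq e^{C(1+L/\delta)}\,e^{\varphi_i},$$
where $C$ is absolute.
\end{thm}

Under $H_1)$ the Laplacians $\Delta\varphi_i$ are locally bounded functions, so the $\varphi_i$ are continuous.
Both theorems follow from the next two propositions, which are proved in Section \ref{sec:zeros} and
Section \ref{sec:split}.

\begin{prop}\label{prop:zeros}
Let $f\not\equiv0$ be holomorphic in $\bD$, and let $\log|f|=s_1+\dots+s_n$ with $s_i$ subharmonic.
Then $f=f_1\cdots f_n$, with $f_i$ holomorphic and
$$|\cS(\log|f_i|)-\cS s_i|\leq C_1\quad\text{on }\bD.$$
The constant $C_1$ is absolute.
\end{prop}

\begin{prop}\label{prop:split}
Let the $\varphi_i$ be as in Theorem \ref{thm:majorants}, and let $s\leq\varphi$ be subharmonic.
Then $s=s_1+\dots+s_n$, with $s_i$ subharmonic and
$$s_i\leq\varphi_i+C_2L/\delta.$$
The constant $C_2$ is absolute.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:roots} and \ref{thm:majorants}]
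For the first theorem, apply Proposition \ref{prop:zeros} to $s_i=\theta_i\log|f|$ and use \eqref{eqn:G}.
For the second, we may assume $f\not\equiv0$. Apply Proposition \ref{prop:split} to $s=\log|f|$, and then
Proposition \ref{prop:zeros}. By \eqref{eqn:G} and \eqref{eqn:Sphi},
$$\log|f_i|\leq\cS s_i+C_1\leq\varphi_i+L+C_2L/\delta+C_1,$$
which is the required bound.
\end{proof}

Hypothesis $H_1)$ cannot be omitted. Take $f(z)=z$ and $\varphi_1=\varphi_2=\frac12\log|z|$:
both factors would have to vanish at the origin. The role of $H_2)$ is less visible.

\begin{obs}[Comparability is needed]\label{obs:sharp}
Without $H_2)$, Theorem \ref{thm:majorants} fails for every constant depending only on $L$,
even when $n=2$ and $f$ has no zeros.

We work in $\bH$. For $R\geq100$, put $M=R+\log R$ and
$$g_1(y)=\int_{1/R}^1\min(y,t)\frac{dt}{t^2},\qquad g_2(y)=\int_1^{e^R}\min(y,t)\frac{dt}{t^2}.$$
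The functions $\varphi_i=-g_i(y)$ are subharmonic and satisfy $H_1)$ with $L=1$. Moreover
$g_1+g_2\leq\min\{M,1+\log^+(Ry)\}$. Let
$$\zeta=e^{2\pi\ii z},\qquad P=\operatorname{Re}\frac{1+\zeta}{1-\zeta},\qquad
f=\exp\Big(-1-M\frac{1+\zeta}{1-\zeta}\Big).$$
We have $P\geq\tanh(\pi y)\geq\frac12\min(y,1)$. Considering separately $y\leq1$, $1\leq y\leq R$ and
$y\geq R$, we find $g_1+g_2\leq MP+1$. Thus $|f|\leq e^{\varphi_1+\varphi_2}$.

Suppose that $f=f_1f_2$ with $|f_i|\leq e^{B+\varphi_i}$ and $B\geq0$. The harmonic functions
$h_i=B-\log|f_i|$ satisfy
$$h_i\geq g_i\geq0,\qquad h_1+h_2=MP+b,\qquad b=1+2B.$$
These relations survive if we average over integer translations and pass to a limit. So we may assume that
$h_i$ is a harmonic function of $\zeta\in\bD$; the singularity at $\zeta=0$ is removable. The Herglotz
representation gives $h_i=M_iP+b_i$, with constants $M_i\geq0$ of sum $M$ and harmonic functions
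$0\leq b_i\leq b$. Letting $y\to\infty$ in $h_2\geq g_2$, we get $R\leq M_2+b$, that is,
$M_1\leq\log R+b$. At $z=\frac12+\ii R^{-1/2}$ we have $P=\tanh(\pi R^{-1/2})$, and $h_1\geq g_1$ gives
$$\tfrac12\log R\leq\pi R^{-1/2}(\log R+b)+b.$$
Hence $B\to\infty$ as $R\to\infty$.
\end{obs}

\section{Bergman spaces with non-radial weights}\label{sec:berg}
For the powers of a single lattice, local regularity is enough.

\begin{thm}\label{thm:powers}
If $X$ is locally regular and $\theta_1,\dots,\theta_n>0$ have sum $1$, then
$$X_A=(X^{\theta_1})_A\cdots(X^{\theta_n})_A.$$
\end{thm}

\begin{proof}
The factors given by Theorem \ref{thm:roots} satisfy
$\|f_i\|_{X^{\theta_i}}\leq C_0\|\cG f\|_X^{\theta_i}$. The converse follows, after normalization, from
$\prod|f_i|\leq\sum\theta_i|f_i|^{1/\theta_i}$.
\end{proof}

With Lemma \ref{lem:local}, this proof gives the following statement.

\begin{cor}\label{cor:horowitz}
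Let $\omega\in C_\infty$, $0<p_i<\infty$ and $1/p=1/p_1+\dots+1/p_n$. Then
$$A^p_\omega=A^{p_1}_\omega\cdots A^{p_n}_\omega.$$
The factors of $f$ can be chosen with
$\|f_i\|_{A^{p_i}_\omega}\leq C_0\big(C_\omega\|f\|^p_{A^p_\omega}\big)^{1/p_i}$.
\end{cor}

\underline{Relation with Horowitz, Pel\'aez-R\"atty\"a and Korhonen-R\"atty\"a}.
For the standard weights, Corollary \ref{cor:horowitz} is the theorem of Horowitz \cite{Ho}, who distributed the
zeros at random. Further weights were treated in \cite{HS}. For non-radial weights, the factorization was
proved in \cite[Theorem 3.1]{PR} when $\omega$ is invariant, that is, essentially constant on the discs
$D(z,1/2)$. It was proved in \cite[Theorem 4]{KR} when, for some $q>1$,
$$\sup_Q\Big(\frac1{|Q|^2}\int_Q\omega(z)(1-|z|^2)^{2q}dA\Big)
\Big(\frac1{|Q|^2}\int_Q\omega^{-1/(q-1)}dA\Big)^{q-1}<\infty,$$
where $Q$ runs over Carleson squares and $|Q|$ is the area. Both classes are contained in $C_\infty$. For the
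second one, enclose $D(z,4/5)$ in a Carleson square of comparable area.

Both of these theorems assume in addition that the polynomials are dense in $A^p_\omega$. As explained in
\cite{KR}, this serves to approximate $f$ by functions with finitely many zeros, and deciding when it holds
is an old problem. Corollary \ref{cor:horowitz} shows that factorization does not depend on the answer.
Two parts of \cite{KR} are not contained in our corollary: the result for radial doubling weights, which may
vanish on open sets, and the better behaviour of the constant as $p\to\infty$.
Invariant averages of $\log|f|$ were used to study Bergman zero sets by Luecking \cite{L2}.

\section{Products of lattices}\label{sec:lat}
We now let the factors belong to unrelated spaces.

\begin{thm}\label{thm:lattices}
If $X_1,\dots,X_n$ are regular lattices, then
$$(X_1\cdots X_n)_A=(X_1)_A\cdots(X_n)_A.$$
\end{thm}

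\begin{proof}
The right side is trivially contained in the left. Let $f\not\equiv0$ be holomorphic, and let
$f=g_1\cdots g_n$ with measurable $g_i\in X_i$. Take $\varphi_i$ for $g_i$ from Lemma \ref{lem:majorant}. Then
$$\log|f|\leq\cS(\log|f|)=\sum_i\cS(\log|g_i|)\leq\sum_i\varphi_i.$$
Since $\wt\Delta\varphi_i\simeq1$, conditions $H_1)$ and $H_2)$ hold with $L$ and $\delta$ depending only on the
lattices. Theorem \ref{thm:majorants} gives $f=f_1\cdots f_n$ with
$\|f_i\|_{X_i}\lesssim\|e^{\varphi_i}\|_{X_i}\lesssim\|g_i\|_{X_i}$.
\end{proof}

\begin{rem}
The set $X_1X_2$ is a vector space, because $|g_1g_2+h_1h_2|\leq(|g_1|+|h_1|)(|g_2|+|h_2|)$.
So, for regular lattices, every finite sum of products from $(X_1)_A(X_2)_A$ is a single product.
Also, the zero sequences of $(X_1X_2)_A$ are exactly the unions, with multiplicity, of a zero sequence of
$(X_1)_A$ and one of $(X_2)_A$.
\end{rem}

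We apply the theorem to three scales of spaces.

Call $\omega$ a \textit{B\'ekoll\'e-Bonami weight} if, for some $q>1$ and $\gamma>-1$,
$$\Big(\int_Q\omega\,dA\Big)\Big(\int_Q\omega^{-1/(q-1)}(1-|z|^2)^{\gamma q/(q-1)}dA\Big)^{q-1}
\lesssim\ell(Q)^{(2+\gamma)q}$$
for all Carleson squares $Q$, of side $\ell(Q)$. By \cite{BB,Be}, this condition implies that $P^+_\gamma$ is
bounded on $L^q_\omega$.

For $0<p,q\leq\infty$ and $\beta>0$, the \textit{mixed norm space} is $A^{p,q}_\beta=(L^{p,q}_\beta)_A$, where
$$\|g\|_{L^{p,q}_\beta}=\big\|(1-t)^\beta M_p(t,g)\big\|_{L^q((0,1),\,dt/(1-t))}$$
and $M_p(t,g)$ is the $L^p$ mean of $g$ on the circle $|z|=t$.

A \textit{growth function} is an increasing bijection $\Phi$ of $[0,\infty)$ such that $\Phi(t)/t^a$ is
non-decreasing and $\Phi(t)/t^b$ is non-increasing, for some $0<a\leq b<\infty$. For $\alpha>-1$, let
$L^\Phi_\alpha$ be the Orlicz space of the measure $(1-|z|^2)^\alpha dA$, with the Luxemburg quasi-norm.
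The \textit{Bergman-Orlicz space} is $A^\Phi_\alpha=(L^\Phi_\alpha)_A$.

\begin{cor}\label{cor:examples}
The following factorizations hold.

$A)$ Let $\omega_1,\omega_2$ be B\'ekoll\'e-Bonami weights and $0<p_1,p_2<\infty$. If $1/p=1/p_1+1/p_2$ and
$\omega^{1/p}=\omega_1^{1/p_1}\omega_2^{1/p_2}$, then
$$A^p_\omega=A^{p_1}_{\omega_1}\cdot A^{p_2}_{\omega_2}.$$

$B)$ Let $0<p_i,q_i\leq\infty$ and $\beta_i>0$. If $1/p=1/p_1+1/p_2$, $1/q=1/q_1+1/q_2$ and
$\beta=\beta_1+\beta_2$, then
$$A^{p,q}_\beta=A^{p_1,q_1}_{\beta_1}\cdot A^{p_2,q_2}_{\beta_2}.$$

$C)$ Let $\Phi_1,\Phi_2$ be growth functions and $\alpha>-1$. If the inverse functions satisfy
$\Phi^{-1}=\Phi_1^{-1}\Phi_2^{-1}$, then
$$A^\Phi_\alpha=A^{\Phi_1}_\alpha\cdot A^{\Phi_2}_\alpha.$$
\end{cor}

\begin{proof}
In each case we check regularity and identify the product of the lattices.

$A)$ We have $(L^{p_i}_{\omega_i})^r=L^{p_i/r}_{\omega_i}$, so a suitable choice of $r$ gives regularity.
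The product is $L^p_\omega$, by H\"older's inequality and the factors
$g_i=(|g|^p\omega/\omega_i)^{1/p_i}$ of $|g|$.

$B)$ Take $0<r<\min(p,q)$ and $\gamma=\beta r$. Then $(L^{p,q}_\beta)^r=L^{p/r,q/r}_{\gamma}$.
By Minkowski's inequality, for $0<a<1$,
$$a^\gamma M_{p/r}(1-a,P^+_\gamma h)\lesssim\int_0^1\frac{(a/b)^\gamma}{(1+a/b)^{1+\gamma}}\,
b^\gamma M_{p/r}(1-b,h)\,\frac{db}b.$$
Young's inequality on the multiplicative group now shows that every $L^{p,q}_\beta$ is regular.
For the product, one inclusion is H\"older's inequality. For the other, put $h=(1-|z|)^\beta|g|$ and
$\psi(z)=M_p(|z|,h)$, and take
$$g_i=(1-|z|)^{-\beta_i}(h/\psi)^{p/p_i}\psi^{q/q_i}.$$
Here $\infty/\infty$ is read as $1/2$, and $g_i=0$ where $\psi=0$.

$C)$ If $a$ is the lower exponent of $\Phi_i$, then $(L^{\Phi_i}_\alpha)^{a/2}$ is the Orlicz space of the growth
function $\Phi_i(t^{2/a})$, which has lower exponent $2$. The operator $P^+_\alpha$ is bounded on
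$L^q((1-|z|^2)^\alpha dA)$ for all $1<q<\infty$. It is therefore bounded on this Orlicz space, by the Orlicz
form of the Marcinkiewicz theorem \cite[Chapter XII, \S4]{Z}. The product is $L^\Phi_\alpha$, by the inequality
$\Phi(st)\leq\Phi_1(s)+\Phi_2(t)$ and the factors $g_i=\Phi_i^{-1}(\Phi(|g|))$ for $g$ of norm one.
\end{proof}

\underline{Relation with Le\'snik-Maligranda-Mleczko and Cohn-Verbitsky}.
The question whether the factors of a holomorphic function in a product of function spaces can be taken
holomorphic is formulated in \cite{LMM}, and is treated there for spaces of Hardy type. In that setting outer
functions are available, and all the zeros can be left in one factor. The same holds for the factorizations
of \cite{CV}, where one factor is an outer function in a Hardy space. For lattices over the disc the zeros
must in general be shared, as is already the case in Horowitz's theorem. Theorems \ref{thm:powers} and
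\ref{thm:lattices} answer the question for powers of a locally regular lattice and for arbitrary regular
lattices. We make no claim for lattices without these properties.

\underline{Relation with Pau-Zhao and B\'ekoll\'e-Bonami-Tchoundja}.
Weak factorizations, into infinite sums of products, were proved in \cite{PZ} for Bergman spaces with two
different standard weights, and in \cite{BBT} for Bergman-Orlicz spaces. These results hold in the ball of
$\mathbb{C}^d$, which we do not consider. In the disc, Corollary \ref{cor:examples} gives a single product,
and it allows two non-radial weights.

\section{Proof of Proposition \ref{prop:zeros} on the distribution of zeros}\label{sec:zeros}
By conformal invariance we may work in $\bH$. The functions $s_i$ assign a fraction of each zero to each
factor, and we have to round these fractions. A related problem for entire functions was solved by
Yulmukhametov \cite{Y}, with a logarithmic error.

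For a dyadic interval $I\subset\bR$ with centre $x_I$, put
$$Q_I=I\times(0,|I|],\qquad T_I=I\times(|I|/2,|I|],\qquad w_I=x_I+\ii|I|.$$
The Whitney boxes $T_I$ partition $\bH$. Define
$$\wt G(z,w)=\cS\big(G(\cdot,w)\big)(z),\qquad H(z,w)=\frac{G(z,w)}\eta,\qquad
\wt H(z,w)=\frac{\wt G(z,w)}\eta.$$

\begin{lem}\label{lem:green}
For $0\leq j\leq6$,
\begin{equation}\label{eqn:Htilde}
|\nabla_w^j\wt H(z,w)|\lesssim\frac y{|z-\bar w|^{2+j}}.
\end{equation}
Moreover,
\begin{equation}\label{eqn:H}
|\nabla_wH(z,w)|\lesssim k(z,w):=\frac y{|z-\bar w|^2|z-w|}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\varrho(z,w)\geq1/2$. Then $\wt G=G$, by the mean value property. With
$t=1-\varrho^2=4y\eta/|z-\bar w|^2\leq3/4$, we have
$$H(z,w)=\frac{2y}{|z-\bar w|^2}\Lambda(t),\qquad\Lambda(t)=\frac1t\log\frac1{1-t}.$$
The function $\Lambda$ is smooth on $[0,3/4]$, and $|\nabla^j_wt|\lesssim|z-\bar w|^{-j}$.
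This gives both estimates.

Suppose that $\varrho(z,w)\leq1/2$. By translation and dilation we may take $z=\ii$, so that $w$ stays in a
fixed compact set. The function $\wt G(\ii,\cdot)$ is smooth, since its Laplacian is smooth. This gives
\eqref{eqn:Htilde}. Finally $G+|\nabla_wG|\lesssim|\ii-w|^{-1}$ on this set, which gives \eqref{eqn:H}.
\end{proof}

The next lemma is the theorem of Beck and Fiala \cite{BF}, in its form for several colours (see \cite{DS}).
We include the short proof.

\begin{lem}\label{lem:BF}
Let $(a_{\alpha j})$ be a real matrix with countably many rows and $N$ columns, such that
$\sum_\alpha|a_{\alpha j}|\leq1$ for each $j$. Let $t_{ij}\geq0$, with $\sum_{i=1}^nt_{ij}=1$ for each $j$.
Then there are $\varepsilon_{ij}\in\{0,1\}$, with $\sum_i\varepsilon_{ij}=1$, such that
$$\Big|\sum_ja_{\alpha j}(\varepsilon_{ij}-t_{ij})\Big|\leq2\quad\text{for all }\alpha\text{ and }i.$$
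\end{lem}

\begin{proof}
Start from $x_{ij}=t_{ij}$. At each stage let $F=\{(i,j)\mid0<x_{ij}<1\}$, and call $(\alpha,i)$ large if
$\sum_{j:(i,j)\in F}|a_{\alpha j}|>2$. Suppose that $F\neq\emptyset$. There are fewer than $\#F/2$ large pairs.
An index $j$ occurring in $F$ occurs at least twice, so at most $\#F/2$ indices $j$ occur.
Hence there is a non-zero direction, supported in $F$, which preserves every $\sum_ix_{ij}$ and preserves
$\sum_ja_{\alpha j}x_{ij}$ for every large pair. Move in this direction until one more variable reaches $0$ or
$1$, and repeat until $F$ is empty. The sum attached to $(\alpha,i)$ is constant while the pair is large.
Afterwards it changes by at most $2$ in total.
\end{proof}

We apply this after expanding $\wt G(z,\cdot)$ in a family of functions which is summable at every point.

\begin{lem}\label{lem:discrepancy}
Let $z_1,\dots,z_N\in\bH$, with repetitions allowed, and let $t_{ij}$ be as in Lemma \ref{lem:BF}.
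There are $\varepsilon_{ij}\in\{0,1\}$, with $\sum_i\varepsilon_{ij}=1$, such that
$$\Big|\sum_{j=1}^N(\varepsilon_{ij}-t_{ij})\wt G(z,z_j)\Big|\leq C_1\quad\text{for all }z\in\bH\text{ and all }i,$$
where $C_1$ is absolute.
\end{lem}

\begin{proof}
By Lemma \ref{lem:BF}, it suffices to find real functions $a_\alpha$ and $b_\alpha$ on $\bH$ with
\begin{equation}\label{eqn:expansion}
\wt G(z,w)=\sum_\alpha b_\alpha(z)a_\alpha(w),\qquad\sum_\alpha|a_\alpha(w)|\lesssim1,\qquad
\sum_\alpha|b_\alpha(z)|\lesssim1.
\end{equation}
Fix $z$ and put $c_I=y|I|^2/|z-\bar w_I|^3$. Then
\begin{equation}\label{eqn:cI}
\sum_Ic_I\lesssim\int_\bH\frac y{|z-\bar w|^3}\,dA(w)\lesssim1.
\end{equation}
Let $J'$ denote the parent of $J$. Since $\wt H(z,w_J)\to0$ as $|J|\to\infty$, a telescoping sum gives
$$\wt G(z,w)=\sum_J|J|\big(\wt H(z,w_J)-\wt H(z,w_{J'})\big)\,\frac\eta{|J|}\mathbf 1_{Q_J}(w)
+\sum_I\mathbf 1_{T_I}(w)R_I(w),$$
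where $R_I(w)=\eta\big(\wt H(z,w)-\wt H(z,w_I)\big)$.

In the first sum, the functions $\eta|J|^{-1}\mathbf 1_{Q_J}(w)$ add up to at most $2$.
Their coefficients are $O(c_J)$, by \eqref{eqn:Htilde} with $j=1$.

In the second sum, \eqref{eqn:Htilde} gives $|I|^j|\nabla^jR_I|\lesssim c_I$, for $0\leq j\leq6$, on the
$|I|/4$-neighbourhood of $T_I$. Multiply $R_I$ by a smooth cut-off which is supported there and equals $1$ on
$T_I$. Expand the result in a Fourier series on a square of side $2\pi|I|$. Regarding $w$ as a point of $\bR^2$,
we get
$$R_I(w)=\sum_{\ell\in\bZ^2}r_{I,\ell}\,e^{\ii\ell\cdot w/|I|}\quad\text{on }T_I,\qquad
|r_{I,\ell}|\lesssim c_I(1+|\ell|)^{-6}.$$
As the remaining functions $a_\alpha$ we take the real and imaginary parts of
$$(1+|\ell|)^{-3}\mathbf 1_{T_I}(w)e^{\ii\ell\cdot w/|I|}.$$
They do not depend on $z$, and their moduli have bounded sum. Their coefficients are
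$O(c_I(1+|\ell|)^{-3})$. Now \eqref{eqn:expansion} follows from \eqref{eqn:cI}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
List the zeros $z_j$ of $f$ with multiplicity. The measures $\Delta s_i$ are non-negative and add up to
$2\pi\sum_j\delta_{z_j}$. Hence $\Delta s_i=2\pi\sum_jt_{ij}\delta_{z_j}$, with $t_{ij}\geq0$ and
$\sum_it_{ij}=1$. Apply Lemma \ref{lem:discrepancy} to the first $N$ zeros (to all of them, if there are fewer),
obtaining $\varepsilon^N_{ij}$. Put
$$s_i^N=s_i-\sum_{j\leq N}(\varepsilon^N_{ij}-t_{ij})G(\cdot,z_j).$$
These functions are subharmonic, they add up to $\log|f|$, and $|\cS s_i^N-\cS s_i|\leq C_1$.

The last inequality shows that $s_i^N\leq\cS s_i+C_1$, so the sequence is locally bounded above. It also shows
that no subsequence tends to $-\infty$ locally uniformly. Such a sequence of subharmonic functions is
relatively compact in $L^1_\loc$ \cite[Theorem 4.1.9]{Hor}. Pass to a subsequence along which
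$s_i^N\to s_i^\infty$ in $L^1_\loc$, and each $\varepsilon^N_{ij}$ is eventually equal to some $\varepsilon_{ij}$.
Then
$$\Delta s_i^\infty=2\pi\sum_j\varepsilon_{ij}\delta_{z_j},\qquad\sum_is_i^\infty=\log|f|,\qquad
|\cS s_i^\infty-\cS s_i|\leq C_1.$$
As $\bH$ is simply connected, $s_i^\infty=\log|f_i|$ for a holomorphic $f_i$. After multiplying $f_1$ by a
unimodular constant, we have $f=f_1\cdots f_n$.
\end{proof}

\section{Proof of Proposition \ref{prop:split} on subharmonic splitting}\label{sec:split}
We remain in $\bH$. The plan is to divide the gap $u=\varphi-s+K$ into parts $\rho_iu$, where the proportions
$\rho_i$ solve a linear equation. The Laplacian of $\rho_iu$ then has the desired form, up to the Laplacian of a
function of size $LK^{-1/2}u^{1/2}$. For large $K$, this function is smaller than $\rho_iu$.

For $g\geq0$, let $\bar g$ be the function which equals $\langle g^4\rangle_{T_I}^{1/4}$ on each $T_I$. Put
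$$m(z,w)=\frac1{1-\varrho(z,w)^2}=\frac{|z-\bar w|^2}{4y\eta}.$$
We need a weak Harnack inequality with a controlled rate.

\begin{lem}\label{lem:harnack}
Let $u=\psi-s$, where $\psi$ and $s$ are subharmonic, $\wt\Delta\psi\leq L$ and $u\geq L>0$. Then
$$\bar u(w)\lesssim m(z,w)^{3/2}u(z)\quad\text{for all }z,w\in\bH.$$
\end{lem}

\begin{proof}
A Whitney box is covered by boundedly many discs $D(w,1/2)$ centred in it. So it suffices to bound the $L^4$
mean of $u$ on $E=D(w,1/2)$. Up to absolute constants this statement is conformally invariant. We pass to $\bD$
and take $z=0$, assuming as we may that $u(0)<\infty$.

Let $t=1-|w|$ and $r=1-t/6$. The set $E$ is a Euclidean disc of radius comparable to $t$, and
$t/6\leq r-|\zeta|\leq3t$ for $\zeta\in E$. The function
$$v(\zeta)=u(\zeta)+L\log\frac{1-|\zeta|^2}{1-r^2}$$
is superharmonic, and $v\geq u>0$ on $r\bD$. By the Riesz decomposition, $v=h+\int G_r(\cdot,a)\,d\kappa(a)$ on
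$r\bD$, where $h\geq0$ is harmonic, $\kappa\geq0$, and
$$G_r(\zeta,a)=\frac12\log\Big(1+\frac{(r^2-|\zeta|^2)(r^2-|a|^2)}{r^2|\zeta-a|^2}\Big).$$
Harnack's inequality gives $h\lesssim h(0)/t$ on $E$. We claim that
$$\langle G_r(\cdot,a)^4\rangle_E^{1/4}\lesssim\frac{r-|a|}t\leq\frac{G_r(0,a)}t.$$
If $r-|a|<t/12$, then $|\zeta-a|\geq t/12$ on $E$, and the first inequality holds pointwise. Otherwise we use
$r-|a|\leq3t+|\zeta-a|$ to get $G_r(\zeta,a)\lesssim1+\log^+(t/|\zeta-a|)$, and the $L^4$ mean of this function on
$E$ is bounded. The second inequality holds because $G_r(0,a)=\log(r/|a|)$.

By Minkowski's inequality,
$$\langle u^4\rangle_E^{1/4}\lesssim\frac{v(0)}t\leq\frac{u(0)+L\log(6/t)}t\lesssim t^{-3/2}u(0).$$
Since $m(0,w)\simeq1/t$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:kernel}
If $g\geq0$ and $\bar g\leq1$, then, with $k$ as in \eqref{eqn:H},
$$\int_\bH k(z,w)\,m(z,w)^{3/4}g(w)\,dA(w)\lesssim1\quad\text{for all }z\in\bH.$$
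\end{lem}

\begin{proof}
The quantities $|z-\bar w|$ and $m(z,w)$ are essentially constant for $w\in T_I$. Considering separately
$|z-w_I|\leq4|I|$ and $|z-w_I|>4|I|$, we see that
$$\big\langle|z-\cdot|^{-4/3}\big\rangle_{T_I}^{3/4}\lesssim|z-\bar w_I|^{-1}.$$
By H\"older's inequality on each box, the integral is bounded by a multiple of
$$\int_\bH\frac{y\,m(z,w)^{3/4}}{|z-\bar w|^3}\,dA(w)
\simeq\int_\bH\frac{dA(w)}{|w+\ii|^{3/2}\eta^{3/4}}<\infty.$$
In the last step we translated and dilated $z$ to $\ii$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $K\geq L$ be a constant, to be fixed in Step 2. Put
$$u=\varphi-s+K,\qquad\mu_i=\Delta\varphi_i,\qquad\mu=\Delta\varphi,\qquad\nu=\Delta s.$$
Thus $u\geq K$, $u\in L^4_\loc$, $\Delta u=\mu-\nu$ and $0\leq y^2\mu\leq L$, and Lemma \ref{lem:harnack} applies
to $u$. Let $V=\mu/u$. Let $\tau_i=\mu_i/\mu$, with $\tau_i=1/n$ where $\mu=0$. Then $\tau_i\geq\delta$ and
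$\sum_i\tau_i=1$.

\underline{Step 1: the proportions}. We construct locally Lipschitz functions $\rho_i$ such that
\begin{equation}\label{eqn:rho}
\rho_i\geq\delta,\qquad\sum_i\rho_i=1,\qquad\Delta(y\rho_i)=Vy(\rho_i-\tau_i),
\end{equation}
and
\begin{equation}\label{eqn:gradrho}
y|\nabla\rho_i|\lesssim LK^{-1/2}\,\bar u^{-1/2}\quad\text{almost everywhere}.
\end{equation}

First replace $V$ by $V_E=V\mathbf 1_E$, where $E\subset\bH$ is compact. The operator
$$\Gamma\sigma(z)=\frac1{2\pi}\int_\bH G(z,w)V_E(w)\sigma(w)\,dA(w)$$
maps locally bounded functions into the real space $C_0(\bH)$, and it is compact on $C_0(\bH)$.
If $\sigma\in C_0(\bH)$ and $\sigma+\Gamma\sigma=0$, then $\Delta\sigma=V_E\sigma$, and the maximum principle
gives $\sigma=0$. By the Fredholm alternative there are unique $\sigma_i\in C_0(\bH)$ with
$$\sigma_i+\Gamma\sigma_i=\Gamma\big(y(\tau_i-1/n)\big).$$
By uniqueness $\sum_i\sigma_i=0$. The functions $\rho_i=1/n+\sigma_i/y$ therefore have sum $1$, and they satisfy
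the equation in \eqref{eqn:rho} with $V_E$ in place of $V$.

The function $y(\delta-\rho_i)=(\delta-1/n)y-\sigma_i$ has Laplacian $V_Ey(\tau_i-\rho_i)$. It is thus
subharmonic where it is positive. Its upper limit is at most $0$ on $\bR\cup\{\infty\}$, so it is nowhere
positive. Hence $\delta\leq\rho_i\leq1$.

The integral equation reads
$$\rho_i(z)=\frac1n+\frac1{2\pi}\int_\bH H(w,z)\,\eta\,V_E(w)(\tau_i-\rho_i)(w)\,dA(w).$$
We differentiate and use \eqref{eqn:H}, together with $y\,k(w,z)=\eta\,k(z,w)$ and $\eta^2V\leq L/u$. This gives
$$y|\nabla\rho_i(z)|\lesssim L\int_\bH\frac{k(z,w)}{u(w)}\,dA(w).$$
By Lemma \ref{lem:harnack}, with $z$ and $w$ interchanged,
$$\frac1{u(w)}\leq K^{-1/2}u(w)^{-1/2}\lesssim K^{-1/2}m(z,w)^{3/4}\,\bar u(z)^{-1/2}.$$
Lemma \ref{lem:kernel} with $g=1$ now yields \eqref{eqn:gradrho}, uniformly in $E$.

Let $E$ exhaust $\bH$. By the Arzel\`a-Ascoli theorem, a subsequence of the functions $\rho_i$ converges locally
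uniformly, and the limits satisfy \eqref{eqn:rho} and \eqref{eqn:gradrho}. Since $\Delta(y\rho_i)$ is locally
bounded, we also have $\rho_i\in W^{2,2}_\loc$.

\underline{Step 2: the correction}. Define
$$F_i=2uy\nabla\rho_i,\qquad e_i(z)=\frac1{2\pi}\int_\bH F_i(w)\cdot\nabla_wH(z,w)\,dA(w).$$
To estimate $e_i$, we write $u=\bar u\cdot(u/\bar u)$. This is the factorization into a Whitney average and a
function with bounded Whitney averages that appears in \cite[Theorem 3.2]{Hu}. By \eqref{eqn:H},
\eqref{eqn:gradrho}, Lemma \ref{lem:harnack}, and Lemma \ref{lem:kernel} with $g=u/\bar u$,
\begin{equation}\label{eqn:e}
\begin{split}
\int_\bH|F_i(w)||\nabla_wH(z,w)|\,dA(w)
&\lesssim LK^{-1/2}\int_\bH k(z,w)\,\bar u(w)^{1/2}\,\frac{u(w)}{\bar u(w)}\,dA(w)\\
&\lesssim LK^{-1/2}u(z)^{1/2}.
\end{split}
\end{equation}
Since $u\geq K$, we obtain $|e_i|\leq C_2(L/K)u$ with an absolute constant $C_2\geq1$.
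We now fix $K=C_2L/\delta$. Then, almost everywhere,
\begin{equation}\label{eqn:esmall}
|e_i|\leq\delta u\leq\rho_iu,\qquad\sum_ie_i=0.
\end{equation}

\underline{Step 3: the Laplacians}. Let $U\in C_c^\infty(\bH)$. Green's formula gives
$$\frac1{2\pi}\int_\bH H(z,w)\Delta U(z)\,dA(z)=-\frac{U(w)}\eta.$$
We differentiate in $w$ and apply Fubini's theorem, which \eqref{eqn:e} permits. This gives
\begin{equation}\label{eqn:lape}
\int e_i\Delta U\,dA=-\int F_i\cdot\nabla(U/y)\,dA.
\end{equation}
On the other hand, the product rule and \eqref{eqn:rho} give
\begin{align*}
\Delta(\rho_iU)&=\rho_i\Delta U+2y\nabla\rho_i\cdot\nabla(U/y)+(U/y)\Delta(y\rho_i)\\
&=\rho_i\Delta U+2y\nabla\rho_i\cdot\nabla(U/y)+U\,\frac{\rho_i\mu-\mu_i}u.
\end{align*}
The function $\rho_iU$ is continuous, compactly supported and in $W^{2,2}$. By mollification it is an admissible
test function in $\Delta u=\mu-\nu$. Multiplying the last identity by $u$, integrating, and using
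\eqref{eqn:lape}, we find
$$\int\rho_iU\mu\,dA-\int\rho_iU\,d\nu=\int(\rho_iu-e_i)\Delta U\,dA+\int U(\rho_i\mu-\mu_i)\,dA.$$
In other words, $\Delta(\rho_iu-e_i)=\mu_i-\rho_i\nu$.

Finally, put
$$s_i=\varphi_i+\frac Kn-(\rho_iu-e_i).$$
Then $\Delta s_i=\rho_i\nu\geq0$, so $s_i$ is subharmonic. By \eqref{eqn:rho} and \eqref{eqn:esmall},
$$\sum_is_i=\varphi+K-u=s,\qquad s_i\leq\varphi_i+\frac Kn\leq\varphi_i+\frac{C_2L}\delta.$$
These relations hold almost everywhere, and hence everywhere, because both sides are subharmonic.
\end{proof}

\end{document}
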